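# Quasinormal Modes of Dilaton Black Holes: Analytic Approximations up to Extremality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain analytic expressions, with proven error estimates, for the quasinormal modes of test scalar and Dirac fields around the dilaton black hole in the whole range $0\le b<M$ of the dilaton parameter. The $1/\ell$ expansion is found in closed form in $b$, and its true large parameter is shown to be $\mu\sim(\ell+\tfrac12)(1-b/M)^{1/4}$. For $\mu\to0$ a different law holds: the frequencies approach $(\ell+\tfrac12)/2M$, and the damping rate vanishes as the inverse cube of a logarithm. At large $\ell$ one formula, uniform in $b$, joins the two regimes through the resonances of the Mathieu equation, which we prove to be simple for every $\mu$.

## I. Introduction

Gravitational-wave detectors have made the ringdown of black holes observable [1], and this calls for explicit spectra in theories beyond general relativity. A standard example is the charged dilaton black hole of low-energy string theory [2].

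Explicit spectra usually come from combining the WKB formula [3] with an expansion in the inverse multipole number [4]. The leading terms are fixed by the unstable null orbit [5]. For a fixed, nondegenerate barrier such expansions have been justified rigorously [6].

For the dilaton black hole, Malik [7] obtained scalar and Dirac frequencies through order $\ell^{-2}$ as cubic polynomials in $b$. Their error grows to about 20% at $b=0.95M$. Numerical spectra are given in [8, 9] and, with the 16th order WKB method up to $b=0.98M$, in [10]. Jiang and Cai [11], following [12], wrote an implicit Seiberg–Witten condition for the scalar field and solved its truncation numerically at small charge.

Near extremality the barrier becomes a long plateau [13, 14], which was reported to obstruct WKB calculations [9]. Huang and Zhang [14] treated quasibound states of a massive scalar in this regime by matching. To our knowledge, the quasinormal frequencies in this limit have not been determined, and no formula uniform in $b$ is known. We supply both.

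Sections II and III contain the wave equations and our method of bounding errors. Section IV gives the expansion that is exact in $b$ (Theorem 1), Section V the near-extreme law (Theorem 2), and Section VI the uniform formula (Theorem 3).

## II. Basic equations

The metric is $ds^2=-f\,dt^2+dr^2/f+R^2(d\theta^2+\sin^2\theta\,d\phi^2)$, with $f=(r+2b-2M)/(r+2b)$ and $R^2=r(r+2b)$. We use units $2M=1$ and put
$$\epsilon=1-\frac bM,\qquad y=r-\epsilon,\qquad h=\frac y{y+\epsilon},\qquad g=1-h .$$
Then $f=y/(1+y)$ and $R^2=(1+y)(y+\epsilon)$. The spin is $s=0$ or $\frac12$, and $\ell=s,s+1,\dots$. As in [7], $\kappa=\ell+\frac12$ and $K=n+\frac12$, where $n$ is the overtone number.

The scalar radial equation is
$$\partial_y\big[y(y+\epsilon)\partial_y\chi\big]+\big[\omega^2(1+y)^2/h-\ell(\ell+1)\big]\chi=0 .\tag{1}$$
The Dirac equation reduces to
$$y\partial_yF_1=i\omega(1+y)F_1+\kappa\sqrt h\,F_2,\qquad y\partial_yF_2=-i\omega(1+y)F_2+\kappa\sqrt h\,F_1 .\tag{2}$$
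The combinations $F_1\pm F_2$ obey the wave equations with the potentials $V_\pm$ of [7].

The unstable null orbit lies at $y=\eta\in(0,\frac12]$, where $\epsilon=2\eta^2/(1-\eta)$. Its position, angular velocity and Lyapunov exponent are
$$\eta=\frac{\sqrt{\epsilon^2+8\epsilon}-\epsilon}{4},\qquad \Omega=\sqrt{\frac{1-\eta}{(1+\eta)^3}},\qquad \lambda=\frac{\sqrt{\eta(2-\eta)}}{(1+\eta)^2}.\tag{3}$$
The parameter that separates the regimes is
$$\mu=\kappa\sqrt\eta\asymp\kappa\,\epsilon^{1/4}.$$
Here $\asymp$ means equality up to factors bounded above and below. The constants $c,C>0$ and those in $O(\cdot)$ never depend on $\kappa$ or $\epsilon$. They may depend on $n$ and on a constant $C_0$ that fixes the frequency window.

Let $\xi=\ln(y/\eta)$, with a prime for $d/d\xi$. Put $\varphi=\sqrt{y+\epsilon}\,\chi$ for the scalar field and $\varphi=h^{-1/4}F_1$ for the Dirac field. Both equations become
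$$\varphi''+Q\varphi=0 .\tag{4}$$
We need two exact forms of $Q$. The first is adapted to the top of the barrier:
$$Q=Q_0+E(1+y)^2+Q_1,\qquad E=\omega^2-\kappa^2\Omega^2,\tag{5}$$
$$Q_0=\kappa^2\Omega^2\,\frac{(y-\eta)^2(y+y_1)}{y+\epsilon},\qquad y_1=\frac2{1-\eta},\qquad Q_1=is\omega(g+\epsilon h-2y)-\frac{gh+s^2g^2}4 .$$
The second separates the two edges of the plateau:
$$Q=k^2+A+B,\qquad k^2=\omega^2-\kappa^2+is\omega\epsilon,\tag{6}$$
$$A=2\omega(\omega-is)y+\omega^2y^2,\qquad B=\big[\kappa^2-\tfrac14+is\omega(1-\epsilon)\big]g+\tfrac14(1-s^2)g^2 .$$

The solution ingoing at the horizon is $\varphi_-\propto y^{s/2-i\omega}(1+O(y))$. The solution outgoing at infinity is $\varphi_+\propto y^{i\omega+s-1/2}e^{i\omega y}(1+O(1/y))$. A quasinormal mode is a zero of their Wronskian, and we call it simple if the zero is simple. We take $\operatorname{Re}\omega>0$.

## III. WKB method on a complex contour

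We solve (4) on the following contour $\mathcal C$. It runs through $\xi=0$ along the line $e^{i\pi/6}\mathbb R$ while $|\operatorname{Im}\xi|\le\pi/3$, and continues horizontally on both sides. On the left it resumes the slope $\pi/6$ once $|y|\le\epsilon/100$. The deformation from the real axis crosses no singularity. For $|\arg\omega|<\pi/6$, the solutions $\varphi_\pm$ are those that decay at the two ends of $\mathcal C$.

**An identity.** Along any path with $d\xi=e^{i\theta}d\tau$ and $0\le\theta\le\pi/2$, Eq. (4) gives
$$\frac d{d\tau}\operatorname{Im}\big(e^{-i\delta}\varphi'\bar\varphi\big)=-\sin(\theta+\delta)|\varphi'|^2-\operatorname{Im}\big(e^{i(\theta-\delta)}Q\big)|\varphi|^2 .\tag{7}$$
Fix $0<\delta\le\pi/4$. Suppose that on a tail of $\mathcal C$ beginning at $\xi_*$,
$$\operatorname{Im}\big(e^{i(\theta-\delta)}Q\big)\ge c|Q| .\tag{8}$$
This holds if $\arg(e^{i\theta}Q)\in[2\delta,\pi]$, and it survives a small relative change of $Q$. Integrating (7) for the decaying solution gives
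$$\int_{\rm tail}\big(|\varphi'|^2+|Q||\varphi|^2\big)d\tau\le C|\varphi\varphi'|(\xi_*).\tag{9}$$

Call the tail *good* if, in addition, $|Q|\ge c$ on it and $|Q|\le C$ on its first unit of length. On that first unit, the differential equation bounds the left side of (9) below by $c(|\varphi|^2+|\varphi'|^2)(\xi_*)$. Hence, on a good tail,
$$\varphi(\xi_*)\ne0,\qquad |\varphi'(\xi_*)|+\|\varphi\|_{L^2({\rm tail})}\le C|\varphi(\xi_*)| .\tag{10}$$

**Convergence principle.** Suppose that a sequence of equations converges locally uniformly and has good tails with fixed constants. Normalize $\varphi_\pm$ to one where the tails begin. By (10), every limit of $\varphi_\pm$ is a square-integrable solution of the limiting equation on its tail. In our applications such a solution is unique up to a factor. The Wronskians therefore converge locally uniformly in the spectral parameter. By Hurwitz's theorem, the modes converge with their multiplicities.

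**The tails at large $\kappa$.** We have $Q_0=4\mu^2\Omega^2\sinh^2(\xi/2)H$, where $H=y(y+y_1)/(y+\epsilon)$. On the central and horizontal pieces of $\mathcal C$, $\arg\sinh^2(\xi/2)\in[\pi/3,\pi/2]$, and $\arg H$ lies between $0$ and $\operatorname{Im}\xi$. Thus:

- On the central and right pieces, $\arg(e^{i\theta}Q_0)\in[\pi/6,\pi]$.
- On the left horizontal piece, $\arg Q_0\in[c,\pi/2]$. Indeed, $\arg(\eta-y)^2>0$, and $\arg\frac{y+y_1}{y+\epsilon}\ge c$ because $y_1\ge2\epsilon$ and $\epsilon/100\le|y|\le\frac12$.
- On the last piece, $|\arg Q_0|<0.1$ and $\theta=\pi/6$.

So $Q_0$ satisfies (8) on all of $\mathcal C$, for a fixed small $\delta$.

Put $\rho=\min(|\xi|,1)^2$. Then $|Q_0|\asymp\kappa^2\rho|y|(1+|y|)$ on the right half of $\mathcal C$, and $|Q_0|\asymp\kappa^2\rho|g|$ on the left half. For $|\omega|\le C\kappa$ it follows that
$$|Q_0|\ge c\mu^2\rho,\qquad\Big|\frac{Q_1}{Q_0}\Big|\le\frac C{\kappa\rho},\qquad\Big|\frac{E(1+y)^2}{Q_0}\Big|\le\frac{C|E|}{\mu^2\rho}\big(\eta+e^{-|\operatorname{Re}\xi|}\big).\tag{11}$$
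Let $|E|\le C_0\mu$, with $\mu$ bounded away from zero. By (11), if $T$ and then $\kappa$ are large enough, the tails $|t|\ge T$ are good for the equation written in the variable $t=\sqrt\mu\,\xi$.

## IV. Expansion beyond the eikonal limit at arbitrary dilaton parameter

### A. Existence and remainder

Let $\mu\to\infty$ and put $\mathcal E=E/\mu$. For $|\xi|<1$, the functions $H$, $y/\eta$ and $g/\eta$ are holomorphic and bounded uniformly in $\eta$. The bracket $g+\epsilon h-2y$ is $O(\eta)$ and vanishes at $\xi=0$. Also $\omega\eta/\mu=\sqrt\eta\,(\Omega^2+\eta\mathcal E/\mu)^{1/2}$. Hence (4) reads
$$\varphi_{tt}+\Big[(1+\eta)^2\mathcal E+\Omega^2(2-\eta)t^2+\sum_{m\ge1}\mu^{-m/2}q_m(t,\mathcal E)\Big]\varphi=0,\tag{12}$$
where the $q_m$ are polynomials with coefficients bounded for $0\le\eta\le\frac12$.

The limit is Weber's equation. Its modes are simple and are given by $(1+\eta)^2\mathcal E=-2iK\Omega\sqrt{2-\eta}$, with Hermite functions as eigenfunctions. Apply the convergence principle along subsequences on which $\eta$ converges. It shows that each of these values is approached by exactly one mode, and that no other modes with bounded $\mathcal E$ exist.

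Perturbation theory in (12) gives a formal eigenvalue and a formal eigenfunction, whose terms are polynomials times a Gaussian. By parity, the eigenvalue contains only integer powers of $1/\mu$. Truncate both series and cut the eigenfunction off smoothly at $|\xi|=\frac12$. The resulting pair $(\tilde{\mathcal E},\tilde\varphi)$ solves the equation on $\mathcal C$ up to $O(\mu^{-m})$ in $L^2$, with $m$ as large as we wish.

Green's identity with the true mode $\varphi$, which is bounded in $L^2$ by (10), gives
$$(\mathcal E-\tilde{\mathcal E})\int w\,\varphi\tilde\varphi\,dt=O(\mu^{-m}).$$
Here $w$ is the difference quotient of the bracket in (12) with respect to $\mathcal E$, so $w\to(1+\eta)^2$. The integral tends to a nonzero multiple of the integral of a squared Hermite function, which does not vanish.

Thus the formal series is asymptotic, uniformly in $\eta$. Since $\omega=(\kappa^2\Omega^2+\mu\mathcal E)^{1/2}$, truncating $\omega$ after the $\kappa^{-2}$ term leaves a remainder $O(\sqrt\eta\,\mu^{-3})$.

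### B. The coefficients

The formal series is unchanged by local analytic changes of variable and of gauge, so we may choose convenient ones. Put
$$y=\epsilon\sinh^2\frac u2,\qquad p=\frac{1+y}{\sqrt h}=\coth\frac u2+\frac\epsilon2\sinh u,\qquad N=p+\frac\kappa\omega .$$
For $Z=\sqrt{\sinh u}\,\chi$ and $Z=(F_1+iF_2)/\sqrt N$, Eqs. (1) and (2) become
$$Z_{uu}+(\omega^2p^2-\kappa^2+U)Z=0,\qquad U=\frac1{4\sinh^2u}\quad\text{and}\quad U=\frac{N_{uu}}{2N}-\frac{3N_u^2}{4N^2},$$
respectively.

The function $p^2$ has its minimum at $\cosh u_0=1/\eta$. Write $v=u-u_0$, $D=2-\eta$, $\sigma=\sqrt{1-\eta^2}$ and $j=\eta D/\sigma^2$. Then $\Omega^2p^2=1+j(v^2+a_3v^3+\dots)$, with
$$a_3=-\frac\eta{\sigma D},\qquad a_4=\frac{2+17\eta-8\eta^2+4\eta^3}{12\sigma^2D},\qquad a_5=-\frac{\eta(1+6\eta-\eta^2)}{4\sigma^3D},$$
$$a_6=\frac{2+89\eta+236\eta^2+287\eta^3+32\eta^4-16\eta^5}{360\sigma^4D}.$$

This is an anharmonic oscillator of frequency $\nu=-i\omega\sqrt j/\Omega$. Its standard eigenvalue series, which is the third order WKB formula [3], is
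$$\omega^2/\Omega^2-\kappa^2=2K\nu+d_1+Kd_2/\nu+\dots,\tag{13}$$
where
$$d_1=\tfrac32\big(K^2+\tfrac14\big)a_4-\tfrac{15}8\big(K^2+\tfrac7{60}\big)a_3^2-U_0,$$
$$\begin{aligned}d_2={}&-\big(\tfrac{705}{128}K^2+\tfrac{1155}{512}\big)a_3^4+\big(\tfrac{225}{16}K^2+\tfrac{459}{64}\big)a_3^2a_4-\big(\tfrac{17}8K^2+\tfrac{67}{32}\big)a_4^2\\&-\big(\tfrac{35}4K^2+\tfrac{95}{16}\big)a_3a_5+\big(\tfrac52K^2+\tfrac{25}8\big)a_6-\tilde U .\end{aligned}$$
For $U=U_0+U_1v+U_2v^2+KU_*/\nu+\dots$, the last term is $\tilde U=U_2-\frac32a_3U_1+U_*$. For the scalar field,
$$U_0=\frac{\eta^2}{4\sigma^2},\qquad\tilde U=\frac{\eta^2(1-\eta)(4-\eta+\eta^2)}{4\sigma^4D}.$$
For the Dirac field, (13) gives $\kappa/\omega=\Omega^{-1}(1+Kj/\nu+\dots)$, and hence
$$U=\tfrac j4\big[1+3a_3v+(6a_4-\tfrac52j)v^2-\tfrac{Kj}{2\nu}+\dots\big],\qquad U_0=\tfrac j4,\qquad\tilde U=\tfrac j4\big(6a_4-\tfrac92a_3^2-3j\big).$$

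Solving (13), with $\lambda=\Omega\sqrt j$, gives
$$\omega=\kappa\Omega-iK\lambda+\frac{\Omega(d_1-jK^2)}{2\kappa}+\frac{iK\Omega d_2}{2\sqrt j\,\kappa^2}+\dots$$
Substituting the coefficients completes the proof of our first result.

**Theorem 1.** *Fix $n$. For sufficiently large $\mu$ and all $0\le b<M$ there is a simple mode*
$$\omega_n=\kappa\Omega-iK\lambda+\frac{\Omega\,(4K^2\alpha+\alpha_s)}{16(1-\eta^2)(2-\eta)^2\,\kappa}-\frac{iK(1-\eta)(4K^2\beta+\beta_s)}{64(1+\eta)^3(2-\eta)^{9/2}\sqrt\eta\;\kappa^2}+O\Big(\frac1{\kappa^3\eta}\Big),\tag{14}$$
*where*
$$\begin{aligned}
\alpha&=1-8\eta+12\eta^2-8\eta^3+\eta^4,\\
\alpha_0&=1+8\eta-18\eta^2+12\eta^3-3\eta^4,\\
\alpha_{1/2}&=1-8\eta+14\eta^2-8\eta^3+\eta^4,\\
\beta&=1-6\eta+63\eta^2-52\eta^3+63\eta^4-6\eta^5+\eta^6,\\
\beta_0&=3-66\eta+357\eta^2-508\eta^3+333\eta^4-66\eta^5+11\eta^6,\\
\beta_{1/2}&=3+62\eta-347\eta^2+484\eta^3-259\eta^4+94\eta^5-5\eta^6 .
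\end{aligned}$$
*For any fixed $C_0$ and large $\mu$, every mode with $|E|\le C_0\mu$ is one of these.*

### C. Comparison with published data

The terms of orders $b^0$ and $b^1$ in (14) agree with those of [7] for both fields. Table I compares (14), evaluated by hand, with published frequencies.

| field, $\ell$ | $b/M$ | published $M\omega$ | Eq. (14) | deviation | deviation in [7] |
|---|---|---|---|---|---|
| scalar, 0 | 0.90 | $0.206-0.115i$ | $0.1946-0.1071i$ | 6% | 15.0% |
| scalar, 0 | 0.98 | $0.235235-0.091412i$ | $0.23563-0.08970i$ | 0.7% | – |
| scalar, 1 | 0.90 | $0.51863-0.10438i$ | $0.51846-0.10449i$ | 0.04% | 12.7% |
| scalar, 1 | 0.98 | $0.631929-0.088821i$ | $0.63190-0.08884i$ | 0.005% | – |
| scalar, 2 | 0.95 | $0.94669-0.09910i$ | $0.94667-0.09910i$ | 0.002% | 18.7% |
| Dirac, 1/2 | 0.95 | $0.3779-0.1000i$ | $0.37774-0.10171i$ | 0.4% | 20.1% |
| Dirac, 3/2 | 0.95 | $0.75357-0.09969i$ | $0.75371-0.09972i$ | 0.02% | 19.1% |

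*Table I. Modes with $n=0$. The first published value is a time-domain fit of [7]. Those at $b=0.98M$ (charge $1.4M$) are from [10]. The others are the 6th order WKB values of [7].*

## V. Near-extreme limit

The remainder in (14) diverges when $b\to M$ at fixed $\ell$. We now let $\mu\to0$, with $\kappa$ arbitrary. Define
$$\Lambda=-\ln(2\kappa\epsilon)+\frac{i\pi}2-4\gamma_E-\psi(\tfrac12-i\kappa)-\psi(\tfrac12+s-i\kappa)-\psi(\tfrac12-s-i\kappa),\tag{15}$$
where $\psi$ is the digamma function and $\gamma_E$ is Euler's constant. Then $L\equiv\operatorname{Re}\Lambda=4\ln(1/\mu)+O(1)$. We work in the disc $|k|\le C_0/L$, with $C_0\notin\pi\mathbb Z$ and $k^2$ as the spectral parameter.

### A. Matching

Equation (4) is solvable if either $B$ or $A$ is omitted from (6). With $x=-2i\omega y$ and $z=y/\epsilon$, the solutions obeying the respective boundary conditions are
$$\varphi_R=\Gamma(\tfrac12-s-i\omega)\,x^{-1/2}W_{i\omega+s,\,ik}(x),$$
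$$\varphi_L=\frac{\Gamma(\frac12-i\omega)\Gamma(\frac12+s-i\omega)}{\Gamma(1+s-2i\omega)}\,z^{\frac s2-i\omega}(1+z)^{\frac{1-s}2}\,{}_2F_1\big(\tfrac12-i\omega+ik,\tfrac12-i\omega-ik;1+s-2i\omega;-z\big).$$
Put $\gamma_m(k)=\Gamma(\frac12+m-i\omega)/\Gamma(\frac12+m-i\omega+ik)$ and
$$G_R=\Gamma(1+2ik)\,\gamma_{-s}\,(-2i\omega\eta)^{-ik},\qquad G_L=\Gamma(1+2ik)\,\gamma_0\gamma_s\,(\eta/\epsilon)^{ik}.$$
The connection formulas for the Whittaker and hypergeometric functions [17] give
$$\varphi_R=\sum_\pm\frac{G_R(\pm k)}{\pm2ik}e^{\mp ik\xi}\big[1+O(\kappa^2|y|)\big],\qquad\varphi_L=\sum_\pm\frac{G_L(\pm k)}{\pm2ik}e^{\pm ik\xi}\big[1+O(\kappa^2\epsilon/|y|)\big].\tag{16}$$
The brackets are Frobenius series. They converge uniformly in $\kappa$ for $|y|\le\kappa^{-2}$ and for $|y|\ge8\kappa^2\epsilon$, respectively, and at $\xi=0$ they are $1+O(\mu^2)$.

On the circle $|k|=C_0/L$, the factors $G_{R,L}$ and $e^{\pm ik\xi}$ are bounded in these ranges on the corresponding halves of $\mathcal C$. The maximum principle extends the resulting estimates to the disc. In particular, $\varphi_{R,L}=O(L)$ there, and at $\xi=0$
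$$\varphi_L\varphi_R'-\varphi_L'\varphi_R=-\frac{G(k)-G(-k)}{2ik}+O(\mu),\qquad G=\Gamma(1+2ik)^2\gamma_0\gamma_s\gamma_{-s}\,(-2i\omega\epsilon)^{-ik}.\tag{17}$$

### B. Error of the matching

Consider the tails $|y|\ge\kappa^{-2}$ and $|y|\le8\kappa^2\epsilon$ of $\mathcal C$.

On the right tail, both terms of $A$ have arguments in $[\frac12,\frac{2\pi}3+o(1)]$, so $|A|\ge c$. Moreover $B=O(\mu^4)$.

On the left tail, $|B|\asymp\kappa^2|g|\ge c$ and $A=O(\mu^4)$. On its horizontal piece $\arg g\in[c,\pi/3]$, so $\arg B\in[c,2\pi/3]$. On its last piece $B$ is within a few percent of its horizon value, whose argument lies in $[0,\frac12]$, and $\theta=\pi/6$.

Since $k^2\to0$, both tails are good, for the full equation and for the truncated ones.

Let $\xi_*$ be the start of the right tail, and normalize $\varphi_+(\xi_*)=\varphi_R(\xi_*)$. Green's identity and (10) give
$$|\varphi_+'-\varphi_R'|(\xi_*)=\frac{\big|\int_{\rm tail}B\,\varphi_+\varphi_R\,d\xi\big|}{|\varphi_R(\xi_*)|}=O(\mu^4L).$$
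The segment from $\xi_*$ to $0$ has length $O(L)$. If $\tau$ is the distance from $\xi_*$, then on this segment $|A|\le Ce^{-c\tau}$, $|B|\le C\mu^2$ and $|k|^2\le CL^{-2}$. Hence $\int(1+\tau)|Q|\,d\tau\le C$. Gronwall's inequality, applied to $(\varphi_+-\varphi_R)/(1+\tau)$, shows that this difference and its derivative are $O(\mu^2L^3)$ at $\xi=0$.

The same argument, with $A$ and $B$ interchanged, compares $\varphi_-$ with $\varphi_L$. Therefore (17) also holds for the exact Wronskian.

### C. The frequencies

Expanding $\ln G$ in $k$, we find that the Wronskian equals
$$-\big(1+O(k^2)\big)\,\frac{\sin\big(k\Lambda+O(k^3)\big)}k+O(\mu).$$
It does not vanish near $k=0$. By Rouché's theorem its zeros in $k^2$ are simple and lie at $k=\pi(n+1)/\Lambda+O(L^{-4})$. This proves the second result.

**Theorem 2.** *Fix $n$. As $\mu\to0$, uniformly in $\ell$, there is a simple mode with*
$$\omega_n^2=\kappa^2+\frac{\pi^2(n+1)^2}{\Lambda^2}+O(L^{-5}).\tag{18}$$
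*Every mode with $|\omega^2-\kappa^2|\le C_0^2/L^2$ is one of these, and lies within $O(\mu)$ of a root of $G(k)=G(-k)$.*

In particular, with relative errors $O(L^{-2})$,
$$\operatorname{Re}\omega_n-\kappa\simeq\frac{\pi^2(n+1)^2}{2\kappa L^2},\qquad\operatorname{Im}\omega_n\simeq-\frac{\pi^2(n+1)^2\operatorname{Im}\Lambda}{\kappa L^3}.\tag{19}$$
The reflection formula for $\psi$ gives
$$\operatorname{Im}\Lambda=\begin{cases}\frac\pi2\,(1+3\tanh\pi\kappa),&s=0,\\[2pt]\frac\pi2\,(1+\tanh\pi\kappa+2\coth\pi\kappa),&s=\frac12 .\end{cases}$$

For $s=0$, the equation $G(k)=G(-k)$ is the zero-instanton part of the condition in [11], and the analogue of the matching condition in [14]. Here we have bounded its error uniformly in $\ell$, extended it to the Dirac field, and solved it.

## VI. Uniform analytic expression

Let $\kappa\to\infty$ while $\mu$ tends to a finite positive limit. Then $\eta\to0$, and (4) and (5) tend to
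$$\varphi''+(E+Q_\infty)\varphi=0,\qquad Q_\infty=8\mu^2\sinh^2\frac\xi2,\tag{20}$$
with decay along $\operatorname{Im}\xi=\pm\pi/3$ as $\operatorname{Re}\xi\to\pm\infty$. This modified Mathieu equation also describes the modes of the D3-brane [15].

The proof of Section IV A applies to (20) as the case $\eta=0$. The proof of Section V applies with $A=2\mu^2e^\xi$, $B=2\mu^2e^{-\xi}$ and $k^2=E-4\mu^2$. In that case $\varphi_{R,L}$ are Bessel functions, and $G_R=G_L=\Gamma(1+2ik)(2\mu^2e^{-i\pi})^{-ik}$. We obtain two families of simple eigenvalues:
$$E=-2\sqrt2\,i\,(n+\tfrac12)\,\mu+O(1),\qquad\mu\to\infty,\tag{21}$$
$$E=\frac{\pi^2(n+1)^2}{\Lambda_\infty^2}+O(|\Lambda_\infty|^{-5}),\qquad\Lambda_\infty=-2\ln(2\mu^2)-4\gamma_E+2\pi i,\qquad\mu\to0 .\tag{22}$$
To join them we count zeros of eigenfunctions, an idea used for the anharmonic oscillator in [16].

**Proposition.** *For every $\mu>0$ the eigenvalues of (20) are simple and have negative imaginary parts. They form analytic branches $E_n(\mu)$, $n=0,1,\dots$, and $E_n$ obeys both (21) and (22) with the same $n$.*

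*Proof.* Each eigenfunction is even or odd. In the half-strip $S=\{\operatorname{Re}\xi>0,\ 0<\operatorname{Im}\xi<\pi\}$ and on its boundary, it has the Liouville–Green behavior $\varphi\sim{\rm const}\cdot e^{-\xi/4}\exp(2\sqrt2\,i\mu e^{\xi/2})$ at infinity [17]. Let $\mathcal N$ be the number of its zeros in $S\cup(-S)\cup\{0\}$.

*Step 1: no zeros on the boundary.* The function $Q_\infty$ is real on all three sides of $S$. On the real axis, $\operatorname{Im}(\varphi'\bar\varphi)$ vanishes at $0$, has derivative $-\operatorname{Im}E\,|\varphi|^2$, and tends to a positive limit. Hence $\operatorname{Im}E<0$, and $\operatorname{Im}(\varphi'/\varphi)>0$ for $\xi>0$.

On $\xi=i\tau$ with $\tau>0$, the same argument gives $\operatorname{Im}(\varphi_\tau/\varphi)<0$. On $\operatorname{Im}\xi=\pi$, integration from infinity gives $\operatorname{Im}(\varphi'\bar\varphi)<0$. So $\varphi$ has no zeros on $\partial S$, except for a simple zero at the origin when it is odd.

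*Step 2: no distant zeros.* The map $\cosh(\xi/2)$ takes $S$ onto the first quadrant. From a zero $\xi_0\in S$, follow the preimage of the upward vertical ray. Along it, $\operatorname{Re}\xi$, $\operatorname{Im}\xi$ and $|Q_\infty|$ increase, and $\arg(e^{i\theta}Q_\infty)=\pi-\theta$. Identity (7) with $\delta=\pi/4$ gives
$$\int\big(|\varphi'|^2+|Q_\infty||\varphi|^2\big)d\tau\le\sqrt2\,|E|\int|\varphi|^2d\tau .\tag{23}$$
Thus $|Q_\infty(\xi_0)|\le\sqrt2|E|$. Together with Step 1, this shows that $\mathcal N$ is finite and is locally constant on the set of eigenpairs $(\mu,E)$.

*Step 3: if $\mathcal N$ is bounded, then $|E|\le C(1+\mu)$.* Suppose not, and rescale $\xi$ by $|E|^{1/2}$. Along a subsequence, the eigenfunctions converge to $\cos(e^{i\vartheta/2}t)$ or $\sin(e^{i\vartheta/2}t)$, with $-\pi\le\vartheta\le0$. The limit has infinitely many simple zeros on a ray in the closed first quadrant.

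If the ray is interior, the approximating zeros lie in $S$. If it is a coordinate axis, then near an approximating zero $t_0$ we have $\varphi_t/\varphi=(t-t_0)^{-1}+O(1)$. The signs found in Step 1 then force $t_0$ to lie on the side of $S$. In either case $\mathcal N\to\infty$, a contradiction.

*Step 4: simplicity.* By Steps 2 and 3 and the argument principle, the total multiplicity of the eigenvalues with $\mathcal N=n$ is finite and independent of $\mu$. For large $\mu$, Step 3 shows that they belong to the family (21).

For the $m$-th member of that family, Step 2 confines the zeros to $|\xi|\le C\mu^{-1/2}$. There the eigenfunction tends to a Hermite function with $m$ zeros, all on the line $e^{i\pi/4}\mathbb R$. So this member has $\mathcal N=m$.

The total multiplicity is therefore one. This defines $E_n(\mu)$, and simplicity makes it analytic.

*Step 5: the label at small $\mu$.* Take the $n$-th eigenvalue (22). Put $L=\operatorname{Re}\Lambda_\infty$ and $a=1/(4n+4)$. By (16), the eigenfunction has parity $(-1)^n$.

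For $\xi\in S$ with $\operatorname{Re}\xi\le(1-a)L/2$, the potential is $O(\mu^{2a})$. The eigenfunction there equals $\cos k\xi$ or $\sin k\xi$ up to $O(\mu^a)$. In this region and its mirror image, its zeros are
$$\xi=\Lambda_\infty\Big(\frac m{n+1}-\frac12\Big)+o(1),\qquad m=1,\dots,n .$$
All of them are counted by $\mathcal N$, since $\operatorname{Im}\Lambda_\infty=2\pi$.

Suppose there were a zero in $S$ with larger real part. The curve of Step 2 would reach $|Q_\infty|\ge1$ within a length $aL/2+O(1)$. Poincaré's inequality would then bound $\int|\varphi|^2$ by $(aL)^2$ times the left side of (23). This contradicts (23), because $\sqrt2\,(aL)^2|E|\to\sqrt2\,\pi^2/16<1$. Hence $\mathcal N=n$. ∎

**Theorem 3.** *Fix $n$ and let $\Theta=\Omega\lambda/\sqrt{2\eta}$. For either field, as $\ell\to\infty$, there is a simple mode with*
$$\omega_n^2=\kappa^2\Omega^2+\Theta\,E_n(\mu)+o(1)\,|\operatorname{Im}E_n(\mu)|,\tag{24}$$
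*where $o(1)\to0$ uniformly in $0\le b<M$. For large $\ell$ it is the only mode with $|E-\Theta E_n(\mu)|\le c_n|\operatorname{Im}E_n(\mu)|$, where $c_n>0$ depends only on $n$.*

*Proof.* We have $\Theta\asymp1$ and $\Theta=1+O(\eta)$. By the Proposition, the distance from $E_n(\mu)$ to the other eigenvalues is at least $c|\operatorname{Im}E_n(\mu)|$ for all $\mu$. This fixes $c_n$. It suffices to prove the claim along sequences with $\kappa\to\infty$ on which $\mu$ has a limit in $[0,\infty]$.

- If $\mu\to\infty$, then by (14) and (21) both $\omega_n^2-\kappa^2\Omega^2$ and $\Theta E_n$ equal $-2iK\kappa\Omega\lambda+O(1)$, while $|\operatorname{Im}E_n|\asymp\mu$.
- If $\mu$ has a finite positive limit, the convergence principle applies by (11), with limiting equation (20).
- If $\mu\to0$, then $\Lambda=\Lambda_\infty+O(1/\kappa)$, $\kappa^2\Omega^2=\kappa^2+O(\mu^2)$ and $\Theta=1+O(\mu^2)$. By (18) and (22), the error in (24) is $O(L^{-3}/\kappa+L^{-5})$, while $|\operatorname{Im}E_n|\asymp L^{-3}$.

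Uniqueness follows from Theorem 1, Hurwitz's theorem and Theorem 2, respectively. ∎

Thus, at large $\ell$, the $n$-th Schwarzschild overtone continues in $b$, without meeting another mode, into the $n$-th mode (18). For all $0\le b<M$ its damping rate satisfies
$$-M\operatorname{Im}\omega_n\asymp\Big(1-\frac bM\Big)^{1/4}+\frac1{\kappa\,\ln^3(2+1/\mu)}.\tag{25}$$

The correspondence with null geodesics [5] predicts the damping rate $K\lambda$. This is correct when $\mu\to\infty$. When $\mu\to0$, the ratio of the true rate to $K\lambda$ grows like $1/(\mu L^3)$, however large $\ell$ is. The correspondence established for fixed $b$ in [7] is therefore not uniform up to extremality.

## VII. Conclusions

We have replaced the small-$b$ formulas of [7] by expressions that cover all $0\le b<M$. Formula (14) is exact in $b$, and for $\ell\ge\frac12$ it reduces the deviations in Table I from 13–20% to below 0.5%. Formula (19) gives the extreme limit for every multipole. The modes become arbitrarily long-lived there, although the Hawking temperature stays equal to $1/(8\pi M)$. Formula (24) joins the two regimes, with an error that is small compared with the damping rate itself.

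The theorems are asymptotic statements at fixed $n$, and we have not computed the constants in their remainders. When neither $\ell$ nor $1/\epsilon$ is large, the accuracy of (14) rests on the comparison in Table I. We have also not excluded other modes outside the stated frequency windows. Coupled gravitational, electromagnetic and dilaton perturbations are a natural next application of the method.
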